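\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\p}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[A short proof of weak-strong uniqueness for Mullins--Sekerka flow]
{A short proof of weak-strong uniqueness for the Mullins--Sekerka equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

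\begin{abstract}
We give a short proof of the weak-strong uniqueness and stability theorem of
Fischer, Hensel, Laux and Simon for De~Giorgi type varifold solutions of the
two-phase Mullins--Sekerka equation in dimensions $d=2$ and~$3$, with the same
error functional. The original proof writes the weak interface as a graph by
Allard's regularity theory and then estimates harmonic functions on the
perturbed phases. Both steps are avoided here. We compare the weak solution with
a potential given by an explicit formula, whose only geometric ingredient is a
Lipschitz function obtained from a lower density bound and a covering argument.
Integrality and rectifiability of the varifold are not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
The Mullins--Sekerka equation \cite{MS} describes the coarsening of two phases
by diffusion through the bulk. It is a nonlocal gradient flow of the
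interfacial area and the sharp-interface limit of the Cahn--Hilliard
equation~\cite{ABC}. Classical solutions exist for short times \cite{CHY,ES}.
Global weak solutions were constructed by Luckhaus and Sturzenhecker~\cite{LS}
under an assumption of energy convergence, and by R\"oger~\cite{Roe} without
it. Hensel and Stinson~\cite{HS} then constructed varifold solutions which
satisfy a sharp dissipation inequality in the sense of De~Giorgi.

Fischer, Hensel, Laux and Simon~\cite{FHLS} proved that such a varifold solution
agrees with the classical solution for as long as the latter exists, and that
this agreement is stable under perturbation of the initial data. Theirs is the
only proof known to us. The purpose of this paper is to give a more elementary
and much shorter one.

\subsection{Relative entropies for interface evolution}
Relative entropies which measure the tilt of a weak interface against a smooth
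one were used by Jerrard and Smets~\cite{JS} for binormal curvature flow and by
Fischer and Hensel~\cite{FH} for two-phase fluids. For mean curvature flow see
\cite{FHLSmcf,HL}. In the Mullins--Sekerka problem, the obstacle is that the
chemical potentials of the two solutions have kinks along different interfaces.
Their gradients are thus expected to differ by order one in the layer between
the interfaces, which is too much for a Gronwall argument.

In \cite{FHLS} this is overcome as follows. At times of small error and bounded
dissipation, the regularity theorems of Allard~\cite{All} and
Gr\"uter--Jost~\cite{GJ} are used to show that the weak interface is a
$C^{1,\alpha}\cap H^2$ graph over the smooth one. A comparison potential is then
defined by a Dirichlet problem in the weak phases. It is analysed by means of a
Hanzawa transformation, Schauder and Calder\'on--Zygmund estimates, an
interpolation inequality, and a separate estimate for the averages of the
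potentials.

Our proof rests on three observations. First, the comparison potential need not
be harmonic. It can be written down explicitly from smooth extensions
$\bar u^\pm$ of the two branches of the classical potential. Second, if the
velocity is extended by $B=\nabla(\bar u^--\bar u^+)$, then the contributions of
the layer between the interfaces cancel exactly. This field is also divergence
free on the smooth interface, so the averages of the potentials only have to be
bounded. Third, the weak interface need not be a graph. It suffices that the
signed distance to the smooth interface, restricted to the weak one, has an
extension which is small in $H^1$.

We keep from \cite{FHLS} the error functional, the distinction between good and
bad times, the argument for the harmonicity of the kinetic potential, and the
idea of completing squares around a potential with prescribed values on the
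weak interface. Moving the kink of a strong solution to an approximation of the
weak interface is an idea of \cite{FH}, where it compensates for a jump in
viscosity. Velocity extensions that are divergence free on the interface were
used by Laux~\cite{Laux} for volume-preserving mean curvature flow. Our density
bound is a version of Sch\"atzle's monotonicity formula~\cite{Sch}, with a
modification at the boundary in the spirit of~\cite{GJ}. The covering argument
follows the classical Lipschitz approximation of almost minimal boundaries, see
\cite[Chapters~22 and~23]{Mag}. Everything we need from these sources is proved
below, apart from textbook facts on Lipschitz functions and sets of finite
perimeter.

\subsection{The model}
Let $d\in\{2,3\}$ and let $\Omega\subset\R^d$ be a bounded domain with $C^2$
boundary. Let $(\A(t))_{t\in[0,T_*)}$ be a smoothly evolving family of nonempty
open sets, compactly contained in $\Omega$, with smooth boundaries
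$I(t):=\p\A(t)$. We write $s(\cdot,t)$ for the signed distance to $I(t)$, taken
positive in $\A(t)$. On $I(t)$, the inner unit normal, the mean curvature and
the normal velocity are
\[
\bar n=\nabla s,\qquad H=-\Delta s,\qquad V=-\p_ts .
\]
We call $\A$ a \emph{strong solution} if there is a potential $\bar u$ with
\begin{subequations}\label{eq:MS}
\begin{align}
\Delta\bar u&=0&&\text{in }\Omega\setminus I(t),\\
V&=-\jump{\bar n\cdot\nabla\bar u}&&\text{on }I(t),\\
\bar u&=H&&\text{on }I(t),\\
n_{\p\Omega}\cdot\nabla\bar u&=0&&\text{on }\p\Omega .
\end{align}
\end{subequations}
The bracket denotes the trace from $\A(t)$ minus the trace from its complement.
The potential $\bar u(\cdot,t)\in H^1(\Omega)$ is smooth up to $I(t)$ from either
side, with bounds that are locally uniform in $t\in[0,T_*)$.

\section{Main result}

The following is \cite[Theorem~1]{FHLS}, with the dependence of the constant
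made explicit.

\begin{theorem}[Weak-strong uniqueness and stability]\label{thm:main}
Let $d\in\{2,3\}$. Let $(A,\mu)$ be a varifold solution on $[0,T)$ in the sense
of Definition~\ref{def:weak}, and let $\A$ be a strong solution of
\eqref{eq:MS} on $[0,T_*)$, where $T_*<T$. Then the error functional
$E=E[A,\mu|\A]$ defined in \eqref{eq:E} below belongs to
$L^\infty_{loc}([0,T_*);[0,\infty))$ and has the following properties.
\begin{itemize}[leftmargin=0.8cm]
\item[i)] For $t=0$ and for almost every $t\in(0,T_*)$, we have $E(t)=0$ if and
only if
\begin{equation}\label{eq:equal}
\mathcal L^d\big(A(t)\Delta\A(t)\big)=0\quad\text{and}\quad
\mu_t=\Hd\llcorner(\p^*A(t)\cap\Omega)\otimes(\delta_{n(x,t)})_x .
\end{equation}
\item[ii)] For every $T_1\in(0,T_*)$ there is a constant $C$ such that
\begin{equation}\label{eq:stability}
E(T')\le E(0)+C\int_0^{T'}E(t)\,dt\qquad\text{for almost every }T'\in(0,T_1).
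\end{equation}
The constant depends on the weak solution only through $C_w$ in
\eqref{eq:Cw}.
\end{itemize}
In particular, if $E(0)=0$, then \eqref{eq:equal} holds for almost every
$t\in(0,T_*)$.
\end{theorem}

Here $n$ is the inner unit normal on the reduced boundary $\p^*A(t)$. We write
$\chi=\chi(\cdot,t)$ for the indicator function of $A(t)$, so that its gradient
in $\Omega$ is $\nabla\chi=n\,\Hd\llcorner(\p^*A(t)\cap\Omega)$. Volume integrals
without a domain are over $\Omega$, and $\|\cdot\|$ is the norm of
$L^2(\Omega)$.

\begin{definition}[Varifold solutions]\label{def:weak}
Let $(A(t))_{t\in[0,T)}$ be a measurable family of sets of finite perimeter in
$\Omega$. Let $(\mu_t)_{t\in[0,T)}$ be finite nonnegative Radon measures on
$\overline\Omega\times\Sph$, and let $m_t$ be the marginal of $\mu_t$ on
$\overline\Omega$. Assume that $t\mapsto m_t(\overline\Omega)$ is measurable and
that $\mu_0=|\nabla\chi(\cdot,0)|\otimes(\delta_{n(x,0)})_x$. We call $(A,\mu)$
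a \emph{varifold solution} if there are $u,w\in L^2(0,T;H^1(\Omega))$ and
$C_w>0$ such that the following holds for almost all $t,T'\in(0,T)$.
\begin{subequations}
\begin{itemize}[leftmargin=0.8cm]
\item[i)] (Compatibility) For all $X\in C^1_c(\Omega;\R^d)$,
\begin{equation}\label{eq:comp}
\int p\cdot X(x)\,d\mu_t(x,p)=\int X\cdot d\nabla\chi(\cdot,t).
\end{equation}
\item[ii)] (Evolution) For all $\zeta\in C^\infty_c(\overline\Omega\times[0,T))$,
\begin{equation}\label{eq:evol}
\int\chi\zeta\,dx\,\Big|_{t=0}^{t=T'}
=\int_0^{T'}\!\!\int\big(\chi\,\p_t\zeta-\nabla u\cdot\nabla\zeta\big)\,dx\,dt .
\end{equation}
\item[iii)] (Gibbs--Thomson law) For all $X\in C^1(\overline\Omega;\R^d)$
tangential to $\p\Omega$,
\begin{equation}\label{eq:GT}
\int(\Id-p\otimes p):\nabla X\,d\mu_t=\int\chi\,\nabla\cdot(wX)\,dx,
\end{equation}
and
\begin{equation}\label{eq:Cw}
\|w(\cdot,t)\|_{H^1(\Omega)}\le C_w\big(1+\|\nabla w(\cdot,t)\|\big).
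\end{equation}
\item[iv)] (Dissipation)
\begin{equation}\label{eq:diss}
m_{T'}(\overline\Omega)+\frac12\int_0^{T'}\big(\|\nabla u\|^2+\|\nabla w\|^2\big)\,dt
\le m_0(\overline\Omega).
\end{equation}
\end{itemize}
\end{subequations}
\end{definition}

\begin{remark}
Every De~Giorgi type varifold solution in the sense of
\cite[Definition~1]{FHLS} is a varifold solution in this sense. Items ii)--iv)
are stated there explicitly, and item~i) is the compatibility condition in the
notion of admissibility \cite[Definition~3]{HS} required there. We have dropped
the conditions that we do not use, among them the integer rectifiability of
$\mu_t$, the existence of a generalized mean curvature, the harmonicity of $w$
and the openness of $A(t)$. Even \eqref{eq:Cw} can be dropped, see
Remark~\ref{rem:Cw}.
\end{remark}

\section{Overview of the strategy}\label{sec:overview}

Choose $\ell\in C^1([0,T_*);(0,1))$ such that $\{|s(\cdot,t)|<\ell(t)\}$ is a
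regular tubular neighborhood of $I(t)$, compactly contained in $\Omega$. Let $P$
be the nearest point projection onto $I(t)$, and set $U:=\{|s|<\ell/2\}$. Fix a
smooth cutoff $\bar\eta\colon\R\to[0,1]$ which is supported in
$[-\frac34,\frac34]$ and equals $1$ on $[-\frac12,\frac12]$. Fix also a smooth
nondecreasing function $\bar\vartheta$ with $\bar\vartheta(r)=r$ for
$|r|\le\frac12$ and $\bar\vartheta(r)=\pm1$ for $\pm r\ge1$. As in \cite{FHLS},
we define
\[
\xi:=\bar\eta(s/\ell)\nabla s,\qquad \vartheta:=-\ell^{-1}\bar\vartheta(s/\ell).
\]
With $\bar\chi$ the indicator function of $\A(t)$ and $f:=\chi-\bar\chi$, the
error functional is
\begin{equation}\label{eq:E}
E(t):=\Big(m_t(\overline\Omega)-\int\xi\cdot d\nabla\chi\Big)+\int|f||\vartheta|\,dx .
\end{equation}

We fix $T_1<T_*$ and consider only times $t\le T_1$. Positive constants $c,C$
may depend on $\Omega$, $\A$, $\ell$, the two profiles, $T_1$ and $C_w$.
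Statements at a fixed time are meant for almost every time, and we usually omit
$t$ from the notation. We have $|\xi|\le1$ and $c|s|\le|\vartheta|\le C|s|$ in
$\Omega$. In $U$ we have $\xi=\nabla s=\bar n\circ P$ and
$\vartheta=-s/\ell^2$, and $P$ is Lipschitz there, uniformly in time. We set
\[
\phi:=-\nabla\cdot\xi-\vartheta,\qquad e:=m-\xi\cdot\nabla\chi,\qquad
\Gamma:=\overline{\p^*A\cap\Omega}.
\]
The function $\phi$ belongs to $C^1(\overline\Omega\times[0,T_1])$, is smooth in
$x$ on $\overline U$, and equals $\bar u$ on $I$. The measure $e$ is the local
version of the first term in \eqref{eq:E}, and $\Gamma$ is the weak interface.

\begin{lemma}[Coercivity]\label{lem:coercive}
We have $|\nabla\chi|\le m$, $e\ge0$, and
$e(\overline\Omega)=\int(1-p\cdot\xi)\,d\mu\le E$. Moreover,
\begin{equation}\label{eq:coercive}
\int|p-\xi|^2\,d\mu+\int|n-\xi|^2\,d|\nabla\chi|+\int s^2\,dm+\int|f||s|\,dx\le CE .
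\end{equation}
\end{lemma}

\subsection{The relative entropy inequality}
The starting point is an immediate consequence of the definition of a varifold
solution.

\begin{lemma}[Relative entropy inequality]\label{lem:REI}
For almost every $T'\in(0,T_1)$ we have $E(T')\le E(0)+\int_0^{T'}R\,dt$, where
\begin{equation}\label{eq:R}
R:=-\frac12\|\nabla u\|^2-\frac12\|\nabla w\|^2+\int\nabla u\cdot\nabla\phi\,dx
+\int\big(\chi\,\nabla\cdot\p_t\xi+f\,\p_t\vartheta\big)\,dx .
\end{equation}
\end{lemma}

\subsection{Good and bad times}
We have to show that $R\le CE$. Since $|\chi|,|f|\le1$, Young's inequality gives
a constant $C_0$ with
\begin{equation}\label{eq:crude}
R\le C_0-\tfrac12\|\nabla w\|^2 .
\end{equation}
Given $\eps\in(0,1)$, we call a time \emph{good} if $\|\nabla w\|^2\le2C_0$ and
$E\le\eps$, and \emph{bad} otherwise. At bad times, \eqref{eq:crude} already
gives $R\le C_0E/\eps$. At good times, \eqref{eq:Cw} yields
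\begin{equation}\label{eq:Lambda}
\|w\|_{H^1(\Omega)}\le\Lambda:=C_w\big(1+\sqrt{2C_0}\big).
\end{equation}

\subsection{Stability estimates at good times}
All that we need to know about the geometry of the weak interface is the
following statement. It fixes the value of $\eps$.

\begin{proposition}[Extension of the height]\label{prop:height}
There are $\eps\in(0,1)$ and $C$ such that at good times $\Gamma\subset U$, and
there is a Lipschitz function $\rho$ with compact support in $U$ satisfying
\begin{equation}\label{eq:height}
\rho=s\ \text{ on }\Gamma,\qquad \|\rho\|_{H^1(\Omega)}^2\le CE .
\end{equation}
\end{proposition}

Next we choose the extension of the velocity. At each time, extend the two
branches of $\bar u$ across $I$, and glue each extension to $\bar u$ by a cutoff
supported in $U$. This gives $\bar u^\pm\in C^3(\Omega)\cap H^1(\Omega)$ with
$\|\bar u^\pm\|_{C^3(U)}\le C$ such that
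\[
\bar u^+=\bar u\ \text{ in }\A,\qquad \bar u^-=\bar u\ \text{ in }\Omega\setminus\A,
\]
and such that $\bar u^+-\bar u^-$ has compact support in $U$. We define
\[
B:=\nabla(\bar u^--\bar u^+)\in C^2_c(U;\R^d).
\]
No regularity of $B$ in time will be needed. By \eqref{eq:MS}, we have
$B\cdot\bar n=V$ and $\Delta\bar u^\pm=0$ on $I$. Therefore
\begin{equation}\label{eq:B}
\p_ts+B\cdot\nabla s=0\ \text{ on }I,\qquad |\nabla\cdot B|\le C|s|\ \text{ in }\Omega .
\end{equation}
Integration by parts in the two smooth phases gives, for all $v\in H^1(\Omega)$,
\begin{equation}\label{eq:strong}
\int\nabla\bar u\cdot\nabla v\,dx=\int_IvV\,d\Hd=-\int\bar\chi\,\nabla\cdot(vB)\,dx .
\end{equation}
Finally, the choice of $B$ gives the identity
\begin{equation}\label{eq:kink}
\chi\nabla\bar u^++(1-\chi)\nabla\bar u^-=\nabla\bar u-fB
\qquad\text{almost everywhere in }\Omega .
\end{equation}

We use $B$ to separate $R$ into a local and a non-local part.

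\begin{lemma}[Local terms]\label{lem:local}
We have $R\le D+CE$, where
\[
D:=-\frac12\|\nabla u\|^2-\frac12\|\nabla w\|^2+\int\nabla u\cdot\nabla\phi\,dx
-\int\chi\,\nabla\cdot\big((w-\phi)B\big)\,dx .
\]
\end{lemma}

The next lemma shows that $D$ sees only the values of $\phi$ on $\Gamma$.

\begin{lemma}[Functions vanishing on the weak interface]\label{lem:harmonic}
For almost every time, the following holds for every locally Lipschitz
$\zeta\in H^1(\Omega)$ which vanishes on $\Gamma\cap\Omega$. We have
$\chi\zeta\in H^1(\Omega)$ with $\nabla(\chi\zeta)=\chi\nabla\zeta$, and
\[
\int\chi\,\nabla u\cdot\nabla\zeta\,dx=\int(1-\chi)\,\nabla u\cdot\nabla\zeta\,dx=0 .
\]
\end{lemma}

We may therefore replace $\phi$ by a function with the same values on $\Gamma$.
With the help of $\rho$ we will write down such a function whose gradient equals
\eqref{eq:kink} up to an error of order $\sqrt E$ in $L^2$. Completing the
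square then gives the main estimate.

\begin{proposition}[Non-local terms]\label{prop:nonlocal}
At good times we have $D\le CE$.
\end{proposition}

\section{Proof of Theorem~\ref{thm:main}}

\textit{Step 1: Properties of the error functional.}
By Lemma~\ref{lem:coercive} and \eqref{eq:diss}, the function $E$ is nonnegative
and essentially bounded on $[0,T_1]$. Let $t$ be a time at which \eqref{eq:comp}
holds; this includes $t=0$. If \eqref{eq:equal} holds, then $E(t)=0$ because
$\xi=\bar n$ on $I$. Conversely, let $E(t)=0$. Then $f=0$ almost everywhere and
$e=0$, so that $m=\xi\cdot\nabla\bar\chi=\Hd\llcorner I$. By
\eqref{eq:coercive}, we also have $p=\xi(x)=\bar n(x)$ for $\mu$-almost every
$(x,p)$. This is \eqref{eq:equal}.

\textit{Step 2: Stability and uniqueness.}
Take $\eps$ from Proposition~\ref{prop:height}. At bad times, $R\le C_0E/\eps$ by
\eqref{eq:crude}. At good times, $R\le CE$ by Lemma~\ref{lem:local} and
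Proposition~\ref{prop:nonlocal}. Lemma~\ref{lem:REI} now gives
\eqref{eq:stability}. By Gronwall's inequality, $E(t)\le\exp(Ct)E(0)$ for almost
every $t\in(0,T_1)$. Since $T_1<T_*$ is arbitrary, the last assertion of the
theorem follows from Step~1. \qed

\section{The stability estimates}

\subsection{Proof of Lemma~\ref{lem:coercive}: Coercivity}
By \eqref{eq:comp}, we have $|\nabla\chi|\le m$, and $e$ is the marginal of the
nonnegative measure $(1-p\cdot\xi)\mu$. Hence both terms in \eqref{eq:E} are
nonnegative, and $e(\overline\Omega)\le E$. The first two terms in
\eqref{eq:coercive} are controlled because $|p-\xi|^2\le2(1-p\cdot\xi)$ for unit
vectors $p$ and $(1-n\cdot\xi)|\nabla\chi|\le e$. The last one is controlled
because $|s|\le C|\vartheta|$. Finally, $s^2\xi$ vanishes on $I$, and so
\[
\int s^2\,dm=\int s^2\,de-\int f\,\nabla\cdot(s^2\xi)\,dx
\le Ce(\overline\Omega)+C\int|f||s|\,dx\le CE .
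\]
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:REI}: Relative entropy inequality}
The sign of $\vartheta$ is such that $|f||\vartheta|=f\vartheta$. Integrating by
parts in \eqref{eq:E}, we find
\[
E=m(\overline\Omega)-\int\chi\phi\,dx-\int\bar\chi\vartheta\,dx .
\]
For the first term we use \eqref{eq:diss}. For the second we use \eqref{eq:evol}
with $\zeta=\phi$, which is allowed by approximation in
$C^1(\overline\Omega\times[0,T_1])$. For the third we use
$\frac{d}{dt}\int\bar\chi\vartheta\,dx=\int\bar\chi\,\p_t\vartheta\,dx$, which
holds as $\vartheta=0$ on $I$. The sum of the three contributions is
\eqref{eq:R}. \qed

\subsection{Proof of Lemma~\ref{lem:local}: Local terms}
This is the usual computation of the relative entropy method, cf.\
\cite{FHLSmcf,HL}. Since $\int\bar\chi\,\nabla\cdot(\vartheta B)\,dx=0$, we have
\begin{equation}\label{eq:RD}
R-D=\int\chi\,\nabla\cdot\big(\p_t\xi+(\nabla\cdot\xi)B+wB\big)\,dx
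+\int f\,\big(\p_t\vartheta+\nabla\cdot(\vartheta B)\big)\,dx .
\end{equation}
The function $\p_t\vartheta+\nabla\cdot(\vartheta B)$ is bounded in $\Omega$, is
Lipschitz in $U$, and vanishes on $I$ by \eqref{eq:B}. It is thus bounded by
$C|s|$, and the second integral is at most $CE$.

For the first integral, write $D_t:=\p_t+B\cdot\nabla$ and
$(\nabla B)p=(p\cdot\nabla)B$. The double divergence of the antisymmetric matrix
$B\otimes\xi-\xi\otimes B$ vanishes, which means that
\[
\nabla\cdot\big(\p_t\xi+(\nabla\cdot\xi)B\big)
=\nabla\cdot\big(D_t\xi+(\nabla\cdot B)\xi-(\nabla B)\xi\big).
\]
We apply \eqref{eq:comp} to the field on the right and \eqref{eq:GT} to $X=B$.
The first integral in \eqref{eq:RD} then becomes $\int F\,d\mu$, with
\[
F(x,p):=(1-p\cdot\xi)\,\nabla\cdot B-p\cdot D_t\xi-p\cdot(\nabla B)(p-\xi).
\]
Outside $U$ we have $|F|\le C\le Cs^2$. In $U$, put $g:=D_ts$. There
$\xi=\nabla s$ is a unit vector, so that $\xi\cdot D_t\xi=0$ and
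$D_t\xi+(\nabla B)^{\mathsf T}\xi=\nabla g$. Hence
\[
F=(1-p\cdot\xi)\,\nabla\cdot B-(p-\xi)\cdot(\nabla B)(p-\xi)-(p-\xi)\cdot\nabla g
\qquad\text{in }U .
\]
By \eqref{eq:B}, $g$ vanishes on $I$. Thus $\nabla g=\lambda\xi+O(|s|)$ with a
bounded scalar function $\lambda$. As $(p-\xi)\cdot\xi=-(1-p\cdot\xi)$ in $U$, we
obtain
\[
|F|\le C\big((1-p\cdot\xi)+|p-\xi|^2+s^2\big)\qquad\text{on }\overline\Omega\times\Sph .
\]
Lemma~\ref{lem:coercive} gives $\int F\,d\mu\le CE$. \qed

\subsection{Proof of Lemma~\ref{lem:harmonic}: Functions vanishing on the weak interface}
The product rule gives
$\nabla(\chi\zeta)=\chi\nabla\zeta+\zeta\nabla\chi=\chi\nabla\zeta$, which is the
first claim.

By \eqref{eq:evol} and density, there is a set $\mathcal T\subset(0,T)$ of full
measure such that
\[
\int\big(\chi(\cdot,t')-\chi(\cdot,t)\big)\psi\,dx
=-\int_t^{t'}\!\!\int\nabla u\cdot\nabla\psi\,dx\,d\tau
\qquad\text{for }t,t'\in\mathcal T,\ \psi\in H^1(\Omega).
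\]
Let $t\in\mathcal T$ be a Lebesgue point of
$\tau\mapsto\nabla u(\cdot,\tau)\in L^2(\Omega;\R^d)$. Treating the positive and
negative parts of $\zeta$ separately, we may assume $\zeta\ge0$. For
$\psi=\chi(\cdot,t)\zeta$ the left-hand side is nonpositive for all $t'$, and for
$\psi=(1-\chi(\cdot,t))\zeta$ it is nonnegative for all $t'$. Divide by $t'-t$
and let $t'\to t$ from either side. In both cases we obtain
$\int\nabla u(\cdot,t)\cdot\nabla\psi\,dx=0$. \qed

\subsection{Proof of Proposition~\ref{prop:nonlocal}: Non-local terms}
Fix a good time, and let $\rho$ be as in Proposition~\ref{prop:height}.

\textit{Step 1: The comparison potential.}
Since $\bar u^\pm=\phi$ on $I$, we can write $\bar u^\pm-\phi=a^\pm s$ in $U$,
with $\|a^\pm\|_{C^1(U)}\le C$. Extend $a^\pm\rho$ by zero to $\Omega$, and define
\begin{equation}\label{eq:wtilde}
\widetilde w:=\chi\,(\bar u^+-a^+\rho)+(1-\chi)(\bar u^--a^-\rho).
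\end{equation}
The functions $\zeta^\pm:=\bar u^\pm-a^\pm\rho-\phi$ are locally Lipschitz and
belong to $H^1(\Omega)$. In $U$ they equal $a^\pm(s-\rho)$, so they vanish on
$\Gamma$. Since $\widetilde w-\phi=\chi\zeta^++(1-\chi)\zeta^-$,
Lemma~\ref{lem:harmonic} shows that $\widetilde w\in H^1(\Omega)$ and that
$\nabla(\widetilde w-\phi)=\chi\nabla\zeta^++(1-\chi)\nabla\zeta^-$. It also
shows that
\begin{equation}\label{eq:replace}
\int\nabla u\cdot\nabla(\widetilde w-\phi)\,dx=0,\qquad
\int\chi\,\nabla\cdot\big((\widetilde w-\phi)B\big)\,dx
=\int\nabla\cdot(\chi\zeta^+B)\,dx=0 .
\end{equation}
Moreover, \eqref{eq:kink} and \eqref{eq:height} give
\begin{equation}\label{eq:close}
\|\nabla\widetilde w-\nabla\bar u+fB\|
\le\|\nabla(a^+\rho)\|+\|\nabla(a^-\rho)\|\le C\sqrt E .
\end{equation}

\textit{Step 2: Completing the square.}
By \eqref{eq:replace}, we may replace $\phi$ by $\widetilde w$ in the definition
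of $D$. With $v:=w-\widetilde w$, this gives
\[
D=-\frac12\|\nabla u-\nabla\widetilde w\|^2-\frac12\|\nabla v\|^2
-\int\nabla\widetilde w\cdot\nabla v\,dx-\int\chi\,\nabla\cdot(vB)\,dx .
\]
We drop the first term and add
$\int\nabla\bar u\cdot\nabla v\,dx+\int\bar\chi\,\nabla\cdot(vB)\,dx$, which is
zero by \eqref{eq:strong}. The result is
\begin{equation}\label{eq:square}
D\le-\frac12\|\nabla v\|^2-\int(\nabla\widetilde w-\nabla\bar u+fB)\cdot\nabla v\,dx
-\int fv\,\nabla\cdot B\,dx .
\end{equation}
The first integral is at most $C\sqrt E\,\|\nabla v\|$ in absolute value, by
\eqref{eq:close}. For the second, let $\langle v\rangle$ be the mean of $v$ over
$\Omega$. We have $|\langle v\rangle|\le C$ by \eqref{eq:Lambda},
\eqref{eq:height} and \eqref{eq:wtilde}. By \eqref{eq:B}, Poincar\'e's inequality
and \eqref{eq:coercive},
\[
\Big|\int fv\,\nabla\cdot B\,dx\Big|
\le C\|fs\|\,\|v-\langle v\rangle\|+C|\langle v\rangle|\int|f||s|\,dx
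\le C\sqrt E\,\|\nabla v\|+CE .
\]
Altogether, $D\le-\frac12\|\nabla v\|^2+C\sqrt E\,\|\nabla v\|+CE\le CE$. \qed

\section{Proof of Proposition~\ref{prop:height}: Extension of the height}

\subsection{Strategy}
We call the segments $\{y+r\bar n(y):|r|<\ell/2\}$, $y\in I$, the \emph{fibers}
of $U$. We will show that, outside a set of base points of measure at most $CE$,
each fiber meets $\Gamma$ in exactly one point. On such a fiber we extend $s$
from this point as a constant. On the remaining fibers any Lipschitz extension
will do, because their total volume is at most $CE$.

Two lemmas are needed. The first is the only place where $d\le3$ is used.

\begin{lemma}[Lower density bound]\label{lem:density}
There are $c_0,r_0\in(0,1)$, depending only on $\Omega$ and $\Lambda$, such that
\eqref{eq:Lambda} implies
\[
m(B_r(x))\ge c_0r^{d-1}\qquad\text{for all }x\in\Gamma,\ 0<r\le r_0 .
\]
\end{lemma}

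\begin{lemma}[Cone condition]\label{lem:cone}
There is a constant $0<\delta<\min\{c_0,r_0,\frac18\min_{[0,T_1]}\ell\}$ such
that \eqref{eq:Lambda} implies the following. If $x,x'\in\Gamma$ satisfy
$|s(x)|\le\ell/4$, $r:=|x-x'|\in(0,\delta]$ and
$e(B_{2r}(x))\le\delta r^{d-1}$, then $|s(x)-s(x')|\le r/2$.
\end{lemma}

Besides $BV$ compactness, Vitali's covering lemma and McShane's extension of
Lipschitz functions, we use the following facts; see
\cite[Chapters~6, 10 and~15]{Mag}. The set $\p^*A\cap\Omega$ is countably
$\Hd$-rectifiable. At each of its points, $|\nabla\chi|$ has $(d-1)$-dimensional
density one and the approximate tangent plane is $n^\perp$. At $\Hd$-almost
every other point of $\Omega$ the density is zero. Finally, the approximate
tangent planes of two rectifiable sets of finite $\Hd$-measure agree
$\Hd$-almost everywhere on their intersection.

\subsection{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
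\textit{Step 1: Almost monotonicity.}
Fix a smooth nonincreasing function $\gamma$ with $\gamma=1$ on $[0,\frac12]$ and
$\gamma=0$ on $[1,\infty)$. For $z\in\overline\Omega$, set
\[
M_z(r):=\int\gamma(|x-z|/r)\,dm(x),\qquad J_z(r):=r^{1-d}M_z(r).
\]
We consider radii $r\le1$. If $z\in\Omega$, we also require
$r\le\dist(z,\p\Omega)$, and we put $Y(x):=x-z$. If $z\in\p\Omega$, we put
\[
Y(x):=x-z-\big((x-z)\cdot\nabla b(x)-b(x)\big)\nabla b(x),
\]
where $b\in C^2_c(\R^d)$ is a fixed function equal to the signed distance to
$\p\Omega$ near $\p\Omega$. This field is tangential to $\p\Omega$. The scalar
factor in parentheses vanishes at $z$ and has gradient $\nabla^2b(x)(x-z)$. In
both cases, therefore, $|Y|\le(1+Cr)|x-z|$ and $|\nabla Y-\Id|\le Cr$ in
$B_r(z)$, and $X:=\gamma(|x-z|/r)Y$ is admissible in \eqref{eq:GT}. Since
$\gamma'\le0$,
\[
(\Id-p\otimes p):\nabla X\ge(d-1-Cr)\,\gamma\Big(\frac{|x-z|}r\Big)
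+(1+Cr)\,\frac{|x-z|}r\,\gamma'\Big(\frac{|x-z|}r\Big).
\]
By \eqref{eq:GT}, \eqref{eq:Lambda} and the embedding
$H^1(\Omega)\subset L^6(\Omega)$, it follows that
\begin{align*}
(d-1-Cr)M_z-(1+Cr)\,rM_z'
&\le C\int_{\Omega\cap B_r(z)}\big(|w|+r|\nabla w|\big)\,dx\\
&\le C\big(r^{5d/6}+r^{1+d/2}\big)\le Cr^{d-1/2}.
\end{align*}
Thus $J_z'\ge-CJ_z-Cr^{-1/2}$. If $r_0$ is small, integration yields
\begin{equation}\label{eq:mono}
J_z(r_2)\ge\tfrac12J_z(r_1)-C\sqrt{r_0}
\qquad\text{for all admissible radii }r_1\le r_2\le r_0 .
\end{equation}
We choose $r_0$ so small that the last term satisfies $C\sqrt{r_0}\le2^{-9}$.

\textit{Step 2: Conclusion.}
By approximation, it suffices to treat $x\in\p^*A\cap\Omega$. Put
$r_x:=\dist(x,\p\Omega)$. As $m\ge|\nabla\chi|$, we have
$\liminf_{r\to0}J_x(r)\ge2^{1-d}\omega_{d-1}\ge\frac12$, where $\omega_{d-1}$ is
the volume of the unit ball in $\R^{d-1}$. So \eqref{eq:mono} gives
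$m(B_r(x))\ge r^{d-1}/8$ for $r\le\min\{r_0,r_x\}$. After a change of the
constant, this covers all $r\le\min\{r_0,5r_x\}$.

If $5r_x<r\le r_0$, let $z\in\p\Omega$ be a point nearest to $x$. Since
$B_{r_x}(x)\subset B_{2r_x}(z)$, we have $J_z(4r_x)\ge4^{1-d}/8\ge2^{-7}$. Then
\eqref{eq:mono} gives $J_z(4r/5)\ge2^{-9}$. The claim follows because
$B_{4r/5}(z)\subset B_r(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cone}]
Suppose that the claim fails for $\delta=1/k$ and all large $k$, with points
$x_k,x_k'$ at distance $r_k\le1/k$. The time and the weak solution may depend on
$k$. For large $k$, the ball $B_{2r_k}(x_k)$ lies in $U$. We rescale it to
$B_2=B_2(0)$ and denote the rescaled objects by $\chi_k,\xi_k,m_k,e_k$, where the
measures are divided by $r_k^{d-1}$. Then $e_k(B_2)\to0$. Along a subsequence,
$\xi_k$ converges in $C^1(B_2)$ to a constant unit vector $\nu$, and
$(x_k'-x_k)/r_k$ converges to a unit vector $z$. Taylor expansion of $s$ shows
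that $|\nu\cdot z|\ge\frac12$.

For $\varphi\in C^1_c(B_2)$ we have
\[
\int\varphi\,dm_k=\int\varphi\,de_k-\int_{B_2}\chi_k\,\nabla\cdot(\varphi\xi_k)\,dx .
\]
Hence the measures $m_k\ge|\nabla\chi_k|$ are locally uniformly bounded in
$B_2$. Along a further subsequence, $\chi_k$ converges in $L^1_{loc}(B_2)$ to an
indicator function $\chi_\infty$, and $m_k$ converges weakly-$*$ to
$m_\infty=\nu\cdot\nabla\chi_\infty$. By lower semicontinuity,
$|\nabla\chi_\infty|\le m_\infty$, which forces
$\nabla\chi_\infty=\nu\,m_\infty$. So $\chi_\infty$ is a nondecreasing function
of $\nu\cdot x$ with values in $\{0,1\}$, and $m_\infty$ is supported in a single
hyperplane orthogonal to $\nu$. But by Lemma~\ref{lem:density}, both $0$ and $z$
lie in the support of $m_\infty$. This contradicts $\nu\cdot z\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:height}]
Fix $\delta$ as in Lemma~\ref{lem:cone}, and consider a good time. If some
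$x\in\Gamma$ had $|s(x)|>\delta/4$, then \eqref{eq:coercive} and
Lemma~\ref{lem:density} would give
\[
C\eps\ge\int_{B_{\delta/8}(x)}s^2\,dm\ge c_0(\delta/8)^{d+1}.
\]
We choose $\eps$ so small that this is impossible. Then
$\Gamma\subset\{|s|\le\delta/4\}\subset U$.

\textit{Step 1: Good fibers.}
Define the compact sets
\[
\Sigma:=\{x\in\Gamma:\ e(B_{2r}(x))\le\delta r^{d-1}\text{ for all }0<r\le\delta\},
\qquad G:=P(\Sigma).
\]
For $x\in\Sigma$ and $x'\in\Gamma$ we have $|s(x)-s(x')|\le\frac12|x-x'|$. This
follows from Lemma~\ref{lem:cone} if $|x-x'|\le\delta$, and from $|s|\le\delta/4$
on $\Gamma$ otherwise. The representation $x=Px+s(x)\bar n(Px)$ gives
$|x-x'|\le|s(x)-s(x')|+C|Px-Px'|$. Combining the two inequalities, we obtain
\begin{equation}\label{eq:lip}
|s(x)-s(x')|\le|x-x'|\le C|Px-Px'|\qquad\text{for }x\in\Sigma,\ x'\in\Gamma .
\end{equation}
In particular, the fiber over $y\in G$ meets $\Gamma$ in exactly one point
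$\Phi(y)$, and this point belongs to $\Sigma$.

\textit{Step 2: The other fibers.}
We claim that
\begin{equation}\label{eq:badset}
\Hd(I\setminus G)\le CE .
\end{equation}
By Vitali's lemma, $\Gamma\setminus\Sigma$ is covered by balls $B_{10r_i}(x_i)$,
$x_i\in\Gamma$, such that the balls $B_{2r_i}(x_i)$ are disjoint and
$e(B_{2r_i}(x_i))>\delta r_i^{d-1}$. Since $P$ is Lipschitz on $U$ and $I$ is
smooth,
\[
\Hd\big(P(\Gamma\setminus\Sigma)\big)\le C\sum_ir_i^{d-1}\le Ce(\overline\Omega)\le CE .
\]
It remains to consider $I\setminus P(\Gamma)$. On the open set
$\Omega\setminus\Gamma$, the function $\chi$ has a locally constant
representative. On a fiber that misses $\Gamma$ this representative is constant,
so that $|f|=1$ on one half of the fiber. Integration over these fibers gives
$\Hd(I\setminus P(\Gamma))\le C\int|f||s|\,dx\le CE$. This proves
\eqref{eq:badset}.

\textit{Step 3: Construction of $\rho$.}
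Let $W:=\{x\in U:Px\in G\}$ be the union of the good fibers. Define
\[
\rho_0:=s\ \text{ on }\Gamma,\qquad \rho_0:=s\circ\Phi\circ P\ \text{ on }W .
\]
By \eqref{eq:lip} and the Lipschitz continuity of $P$, the two definitions agree
on $\Gamma\cap W$, and $\rho_0$ is $C$-Lipschitz on $\Gamma\cup W$. Extend
$\rho_0$ to a $C$-Lipschitz function on $\R^d$ with $|\rho_0|\le\delta/4$, and
set $\rho:=\bar\eta(2s/\ell)\rho_0$. Then $\rho$ has compact support in $U$ and
equals $s$ on $\Gamma$.

Let $h:=\rho_0|_I$. On $W$ we have $\rho_0=h\circ P$, so the gradients of these
two Lipschitz functions agree almost everywhere in $W$. On $U\setminus W$ we have
$|\rho|+|\nabla\rho|\le C$, and this set has volume at most $CE$ by
\eqref{eq:badset}. Therefore
\begin{equation}\label{eq:rhoh}
\|\rho\|_{H^1(\Omega)}^2\le CE+C\int_G\big(h^2+|\nabla_Ih|^2\big)\,d\Hd .
\end{equation}

\textit{Step 4: Estimate on the good fibers.}
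For $x\in\Sigma$ and $r\le\delta/2$, Lemma~\ref{lem:density} gives
\[
|\nabla\chi|(B_{2r}(x))\ge m(B_{2r}(x))-e(B_{2r}(x))\ge(c_0-\delta)r^{d-1}.
\]
As $\delta<c_0$, it follows that $\Hd$-almost every point of $\Sigma$ belongs to
$\p^*A$.

The formula $\Phi(y)=y+h(y)\bar n(y)$ extends $\Phi$ from $G$ to a $C$-Lipschitz
embedding of $I$ with inverse $P$. The tangent planes of the Lipschitz graph
$\Phi(I)$ and of $\p^*A$ agree $\Hd$-almost everywhere on $\Sigma=\Phi(G)$. So
for almost every $y\in G$ and every unit vector $\tau$ tangent to $I$ at $y$, we
have $\p_\tau\Phi(y)\cdot n(\Phi(y))=0$. Since
$\p_\tau\bar n\perp\bar n$ and $\bar n(y)=\xi(\Phi(y))$, we deduce
\[
|\p_\tau h(y)|=|\p_\tau\Phi(y)\cdot\bar n(y)|
=|\p_\tau\Phi(y)\cdot(\xi-n)(\Phi(y))|\le C|\xi-n|(\Phi(y)).
\]
Also $h=s\circ\Phi$ on $G$. As $P\colon\Sigma\to G$ is a $C$-Lipschitz bijection,
Lemma~\ref{lem:coercive} yields
\[
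\int_G\big(h^2+|\nabla_Ih|^2\big)\,d\Hd
\le C\int\big(s^2+|\xi-n|^2\big)\,d|\nabla\chi|\le CE .
\]
Together with \eqref{eq:rhoh}, this proves \eqref{eq:height}.
\end{proof}

\begin{remark}[Independence of the weak solution]\label{rem:Cw}
Condition \eqref{eq:Cw} was used only to obtain \eqref{eq:Lambda}, and a bound of
this form holds automatically at good times if $\eps$ is small. Indeed, treating
$\{|s|<\sqrt\eps\}$ and its complement separately, we get
$\int|f|\,dx\le C\sqrt\eps$ from \eqref{eq:coercive}. Hence
$-\int\chi\,\nabla\cdot\xi\,dx\ge\Hd(I)-C\sqrt\eps\ge c$, while
$m(\overline\Omega)=e(\overline\Omega)-\int\chi\,\nabla\cdot\xi\,dx\le C$. Now
\eqref{eq:GT} with $X=\xi$ and Poincar\'e's inequality give
\[
c\,|\langle w\rangle|\le Cm(\overline\Omega)+C\|\nabla w\|\le C .
\]
None of these constants involves $C_w$. Thus Theorem~\ref{thm:main} holds without
\eqref{eq:Cw}, and the constant in \eqref{eq:stability} can be chosen
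independently of the weak solution.
\end{remark}

\end{document}
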